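\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\s}{\sigma}
\newcommand{\vs}{\varsigma}
\newcommand{\les}{\lesssim}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Sharp smoothing of multilinear commutators]
{Sharp smoothing of commutators for all H\"ormander classes of multilinear pseudodifferential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $0\le\rho,\delta\le1$, we determine the exact range of orders for which the iterated commutators of Lipschitz functions with multilinear pseudodifferential operators of type $(\rho,\delta)$ are bounded on products of $L^p$ spaces, $1<p<\infty$. Each commutation gains exactly $\rho$ derivatives, and the critical order is attained unless $\rho=\delta=1$. In that exceptional case, the commutators of critical order are still Calder\'on-Zygmund operators provided that the transposes of the operator belong to the same class.
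\end{abstract}

\maketitle

\section{Background, definitions and statements of the main results}

Calder\'on \cite{Cal} discovered that a singular integral operator of order one becomes bounded on $L^2$ once it is commuted with a Lipschitz function. Coifman and Meyer \cite{CM} extended this smoothing effect to classical pseudodifferential operators and to commutators of higher order. These results require only one bounded derivative of the multiplying function, which makes them useful for equations with rough coefficients. Our purpose is to measure the smoothing effect exactly for every multilinear H\"ormander class.

Throughout the paper, $n\ge1$, $N\ge2$, and
\begin{equation}\label{exp}
1<p_1,\dots,p_N<\infty,\qquad \frac1r=\frac1{p_1}+\dots+\frac1{p_N}.
\end{equation}
In particular, $r<1$ is allowed. Write $\xi=(\xi_1,\dots,\xi_N)\in(\R^n)^N$ and $\vec f=(f_1,\dots,f_N)$. For $m\in\R$ and $0\le\rho,\delta\le1$, the \emph{H\"ormander class} $MS^m_{\rho,\delta}$ consists of the smooth symbols such that
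\[
|\partial_x^\alpha\partial_\xi^\beta\s(x,\xi)|\le C_{\alpha,\beta}(1+|\xi|)^{m+\delta|\alpha|-\rho|\beta|}
\]
for all $\alpha,\beta$. When $N=2$, it is usually denoted by $BS^m_{\rho,\delta}$. The associated operator is
\[
T_\s(\vec f)(x)=(2\pi)^{-Nn}\int\s(x,\xi)\,e^{\ii x\cdot(\xi_1+\dots+\xi_N)}\prod_{i=1}^N\wh f_i(\xi_i)\,d\xi .
\]
The commutator of an $N$-linear operator $T$ with a function $a$ in the $i$th entry is
\[
[T,a]_i(\vec f)=T(f_1,\dots,af_i,\dots,f_N)-aT(\vec f).
\]
We set $\jb{f,g}=\int fg$. The transpose $T^{*i}$ is obtained by exchanging $f_0$ and $f_i$ in $\jb{T(\vec f),f_0}$.

Kernels will be functions of $y=(y_0,\dots,y_N)$, where $y_0$ is the output variable. Let $d(y)=\max_{i,i'}|y_i-y_{i'}|$. We call $T$ a \emph{Calder\'on-Zygmund operator} if it is bounded from $L^{p_1}\times\dots\times L^{p_N}$ to $L^r$ for one choice of exponents in \eqref{exp} and if, off the diagonal, its kernel is a locally Lipschitz function with
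\begin{equation}\label{cz}
|K(y)|\les d(y)^{-Nn},\qquad|\nabla K(y)|\les d(y)^{-Nn-1}.
\end{equation}
We will use the following theorem of Grafakos and Torres \cite{GT}.

\begin{thmA}
A Calder\'on-Zygmund operator is bounded for all exponents in \eqref{exp}, with norm controlled by the assumed bound and the constants in \eqref{cz}. It also maps $L^1\times\dots\times L^1$ to $L^{1/N,\infty}$ and $L_c^\infty\times\dots\times L_c^\infty$ to $BMO$.
\end{thmA}

Our starting point is the bilinear commutator theorem of B\'enyi and Oh \cite{BO}.

\begin{thmB}
If $N=2$, $\s\in BS^1_{1,0}$ and $\nabla a\in L^\infty$, then $[T_\s,a]_1$ and $[T_\s,a]_2$ are Calder\'on-Zygmund operators.
\end{thmB}

\noindent
B\'enyi and Naibo \cite{BN} later obtained the same conclusion for larger classes of bilinear symbols of order one. Both works stay within Calder\'on-Zygmund theory, which corresponds to $\rho=1$.

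For $\rho<1$, the admissible order depends on the exponents even when no commutator is taken. Let $\tau=\max(\rho,\delta)$ and, for an integer $k\ge0$, define
\begin{equation}\label{mk}
m_k=k\rho-n(1-\rho)\sum_{i=1}^N\max\Big(\frac1{p_i},\frac12\Big)+n(1-\tau)\min\Big(\frac1r,\frac12\Big).
\end{equation}
We quote the next statement only for comparison.

\begin{thmC}
Suppose that $N=2$ and $\rho,\delta<1$, or that $N\ge2$ and $\rho=\delta=0$. If $\s\in MS^{m_0}_{\rho,\delta}$, then $T_\s$ is bounded from $L^{p_1}\times\dots\times L^{p_N}$ to $L^r$.
\end{thmC}

\noindent
The bilinear case with $\delta\le\rho$ is due to Miyachi and Tomita \cite{MT0,MT1,MT2}, following the subcritical results of \cite{BBMNT,MRS}. The case $\rho=\delta=0$ with general $N$ is due to Kato, Miyachi and Tomita \cite{KMT}. In these cases $m_0$ is known to be optimal. Wang \cite{W} recently treated $N=2$ and $\rho<\delta<1$, and left the optimality as an open question. For $N\ge3$ and $0<\rho<1$, the absence of a corresponding theorem at the critical order is pointed out by Park and Tomita \cite{PT}. See also Cao, Du and Yabuta \cite{CDY} for sharp bilinear sparse bounds.

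When $a$ is smooth, the leading term in the symbol of $[T_\s,a]_i$ is $-\ii\nabla a\cdot\nabla_{\xi_i}\s$, which has order $m-\rho$. This suggests that $m_k$ is the critical order for $k$ commutations. However, the symbolic calculus consumes many derivatives of $a$, and the $T(1)$ argument of \cite{BO} is not available when $\rho<1$.

To state our results, fix $k\ge0$, entries $i_1,\dots,i_k\in\{1,\dots,N\}$ (repetitions are allowed), and Lipschitz functions $a_1,\dots,a_k$. We give a meaning to
\[
T_\s^{\vec a}=[\cdots[T_\s,a_1]_{i_1}\cdots,a_k]_{i_k}
\]
by truncating the symbol. Let $\psi\in C_c^\infty(\R^n)$ be real and even, with $\psi=1$ on the unit ball and $\psi=0$ outside the ball of radius $2$. Set $S_j=\psi(2^{-j}D)$ for $j\ge0$, $S_j=0$ for $j<0$, and $\Delta_j=S_j-S_{j-1}$. For $j\ge0$, let $\s_j$ be the symbol of
\[
T_\s(S_jf_1,\dots,S_jf_N)-T_\s(S_{j-1}f_1,\dots,S_{j-1}f_N).
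\]
It is supported where $1+|\xi|\sim2^j$. For a symbol $\vs$ with compact support in $\xi$, write
\[
K_\vs(y)=(2\pi)^{-Nn}\int\vs(y_0,\xi)\,e^{\ii\sum_{i\ge1}\xi_i\cdot(y_0-y_i)}\,d\xi,
\qquad
\fa(y)=\prod_{q=1}^k\big(a_q(y_{i_q})-a_q(y_0)\big).
\]
The iterated commutator of $T_{\s_j}$ is the absolutely convergent integral
\[
C_j(\vec f)(y_0)=\int K_{\s_j}(y)\,\fa(y)\prod_{i=1}^Nf_i(y_i)\,dy_1\cdots dy_N,
\]
and we define
\begin{equation}\label{series}
T_\s^{\vec a}(\vec f)=\sum_{j\ge0}C_j(\vec f).
\end{equation}
On Schwartz functions, this agrees with the algebraic definition when the $\nabla a_q$ are smooth with bounded derivatives. It also does so in the setting of Theorem~B, where $T_\s$ is continuous from $W^{1,4}\times W^{1,4}$ to $L^2$.

\begin{theorem}\label{main1}
Let $N\ge2$, $k\ge0$ and $0\le\rho,\delta\le1$, and assume \eqref{exp}. Suppose that
\begin{equation}\label{cond}
m\le m_k\ \text{ if }(\rho,\delta)\ne(1,1),\qquad m<m_k=k\ \text{ if }(\rho,\delta)=(1,1).
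\end{equation}
Then, for all $\s\in MS^m_{\rho,\delta}$, all Lipschitz $a_q$ and all $f_i\in L^{p_i}$, the series \eqref{series} converges in $L^r$, and
\begin{equation}\label{est}
\|T_\s^{\vec a}(\vec f)\|_{L^r}\les\prod_{q=1}^k\|\nabla a_q\|_{L^\infty}\prod_{i=1}^N\|f_i\|_{L^{p_i}}.
\end{equation}
Conversely, if \eqref{cond} fails, then \eqref{est} fails for some $\s\in MS^m_{\rho,\delta}$, even for linear $a_q$ and Schwartz $f_i$.
\end{theorem}

For example, let $N=2$, $\delta\le\rho$ and $\delta<1$. The commutators $[T_\s,a]_i$ map $L^4\times L^4$ to $L^2$ for all $\s\in BS^m_{\rho,\delta}$ and all Lipschitz $a$ exactly when $m\le\rho-n(1-\rho)/2$. When $\rho=1$, we prove more.

\begin{theorem}\label{main2}
Let $N\ge2$ and $k\ge0$. Assume that either
\begin{itemize}
\item[(i)] $\s\in MS^k_{1,\delta}$ for some $\delta<1$, or
\item[(ii)] $T_\s,T_\s^{*1},\dots,T_\s^{*N}$ all have symbols in $MS^k_{1,1}$.
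\end{itemize}
Then, for all Lipschitz $a_q$, $T_\s^{\vec a}$ is a Calder\'on-Zygmund operator. Moreover, \eqref{series} converges in $L^r$ and \eqref{est} holds for all exponents in \eqref{exp}.
\end{theorem}

Theorem~B is the case $N=2$, $k=1$, $\delta=0$ of Theorem~\ref{main2}. For $N=2$ and $k=1$, the theorem also overlaps with \cite{BN}. Condition (ii) describes the largest subclass of $MS^k_{1,1}$ that is closed under transposition; it is the multilinear analogue of Bourdaud's class \cite{Bou}.

To our knowledge, the sharp commutator estimates for $\rho<1$ are new already for $N=2$ and $k=1$, and Theorem~\ref{main2} is new for $k\ge2$. Theorem~\ref{main1} also adds to what is known for $k=0$. It reaches the critical order for $N\ge3$ and $0<\rho<1$, as well as for $\rho<\delta=1$, and it answers the optimality question of \cite{W} in the range \eqref{exp}. The papers cited for Theorem~C also treat Hardy spaces and $L^\infty$, which we do not consider for $\rho<1$.

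The main idea for $\rho<1$ is to measure each function by a local norm that is stable under multiplication by Lipschitz cutoffs. At frequency $2^j$, the operator is essentially local at scale $2^{-j\rho}$. At that scale, each $a_q$ equals a constant plus $2^{-j\rho}$ times such a cutoff, so the commutator structure can be absorbed into the norm. Section~\ref{sec2} contains the proof of Theorem~\ref{main1}, except for the critical case with $\rho=1$. That case is part of Theorem~\ref{main2}, which is proved in Section~\ref{sec3}.

\section{Proof of Theorem \ref{main1}}\label{sec2}

In Subsection~\ref{ss1}, we introduce the local norms and prove a square function estimate for them. In Subsection~\ref{ss2}, we use them to control each $C_j$, and in Subsection~\ref{ss3} we sum over $j$. The counterexamples are in Subsection~\ref{ss4}.

We normalize $\|\nabla a_q\|_{L^\infty}\le1$. Implicit constants depend on the symbols through finitely many seminorms and never depend on $j$. We denote by $\M$ the uncentered Hardy-Littlewood maximal operator over balls, and we use the Littlewood-Paley and Fefferman-Stein inequalities freely; see \cite{S}. When $r>1$, it is enough to prove
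\begin{equation}\label{dual}
\sum_{j\ge0}|\jb{C_j(\vec f),f_0}|\les\|f_0\|_{L^{r'}}\prod_{i=1}^N\|f_i\|_{L^{p_i}}.
\end{equation}
Indeed, every subseries of \eqref{series} then converges weakly in the reflexive space $L^r$, and the Orlicz-Pettis theorem gives convergence in norm.

\subsection{A square function adapted to Lipschitz cutoffs}\label{ss1}

Let $\mathcal B(x,R)$ be the set of Lipschitz functions $b$ that vanish outside the ball $B(x,1/R)$ and satisfy $|b|\le1$ and $|\nabla b|\le R$. For $0\le\theta<1$ and $j\ge0$, define
\begin{align*}
\omega_j^\theta(\zeta)&=\Big(\frac{2^{j\theta}+|\zeta|}{2^j}\Big)^{1/4}\big(1+2^{-j}|\zeta|\big)^{-n-1},\qquad\zeta\in\R^n,\\
A_j^\theta f(x)&=2^{j\theta n/2}\sup_{b\in\mathcal B(x,2^{j\theta})}\big\|\omega_j^\theta\,\wh{bf}\big\|_{L^2}.
\end{align*}
For locally integrable $f$, the function $A^\theta_jf$ is a supremum of continuous functions of $x$, so it is measurable. Let $\gamma(p)=n\max(1/p-1/2,0)$.

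\begin{lemma}\label{Lsq}
For $0\le\theta<1$ and $1<p<\infty$,
\[
\Big\|\Big(\sum_{j\ge0}\big(2^{-j(1-\theta)\gamma(p)}A_j^\theta f\big)^2\Big)^{1/2}\Big\|_{L^p}\les\|f\|_{L^p}.
\]
\end{lemma}

\begin{proof}
Write $R=2^{j\theta}$, $\omega=\omega_j^\theta$, $A_j=A_j^\theta$ and $B=B(x,1/R)$, and let $b\in\mathcal B(x,R)$.

\smallskip\noindent
{\bf Case (i):} $p\ge2$.

Let $h_0=0$. For $\ell\ge1$, define a vector field by $\wh h_\ell(\zeta)=-\ii2^\ell\zeta|\zeta|^{-2}\wh{\Delta_\ell f}(\zeta)$, so that $\Delta_\ell f=2^{-\ell}\dv h_\ell$. Set
\[
g_\ell=|\Delta_\ell f|+2^{-\ell}|\nabla\Delta_\ell f|+|h_\ell|.
\]
By Littlewood-Paley theory, $\|(\sum_\ell g_\ell^2)^{1/2}\|_{L^p}\les\|f\|_{L^p}$.

Let $u=b\Delta_\ell f$. If $\ell\le j$, then H\"older's inequality and Plancherel's theorem give
\[
\|\omega\wh u\|_{L^2}\les\|u\|_{L^2}^{3/4}\Big(\frac{R\|u\|_{L^2}+\|\nabla u\|_{L^2}}{2^j}\Big)^{1/4}
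\les\Big(\frac{R+2^\ell}{2^j}\Big)^{1/4}\|g_\ell\|_{L^2(B)}.
\]
If $\ell>j$, we write $u=2^{-\ell}(\dv(bh_\ell)-\nabla b\cdot h_\ell)$. Since $(R+|\zeta|)\omega(\zeta)\les2^j$, we obtain $\|\omega\wh u\|_{L^2}\les2^{j-\ell}\|g_\ell\|_{L^2(B)}$. In both cases, the coefficient is $O(2^{-\varepsilon|j-\ell|})$ with $\varepsilon=(1-\theta)/4$. Summing in $\ell$ and applying the Cauchy-Schwarz inequality, we get
\[
A_jf(x)^2\les\sum_{\ell\ge0}2^{-\varepsilon|j-\ell|}R^n\int_{B(x,1/R)}g_\ell^2 .
\]
Hence $\int\sum_j(A_jf)^2v\les\int\sum_\ell g_\ell^2\,\M v$ for every $v\ge0$. The claim follows by duality, because $\M$ is bounded on $L^{(p/2)'}$.

\smallskip\noindent
{\bf Case (ii):} $1<p<2$.

Here we use Whitney cubes of level sets, in the spirit of Pramanik, Rogers and Seeger \cite{PRS}. Let $\phi_j$ be the indicator function of $B(0,2^{-j})$ divided by its integral, and let $u_j=\phi_j*|f|$. We have $\wh\phi_j\ge1/2$ on $B(0,2^j)$, and $2^{-j}\le1/R$. Thus, for every $\eta\in\R^n$,
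\[
\|\wh{bf}\|_{L^2(B(\eta,2^j))}\les\|\phi_j*(e^{-\ii\eta\cdot(\cdot)}bf)\|_{L^2}\le\|u_j\|_{L^2(B(x,2/R))}.
\]
Covering $\R^n$ by a lattice of such balls and using the decay of $\omega$, we find that
\begin{equation}\label{Au}
A_jf(x)^2\les R^n\int_{B(x,2/R)}u_j^2.
\end{equation}

For $s\in\Z$, let $\mathcal W_s$ be a Whitney decomposition of $\Omega_s=\{\M f>2^s\}$, and let $t_Q$ denote the side length of a cube $Q$. If $2^s<u_j(y)\le2^{s+1}$, then $B(y,2^{-j})\subset\Omega_s$. So $y$ lies in some $Q\in\mathcal W_s$ with $2^jt_Q\ge c$, where $c>0$ depends only on $n$. Since $p/2<1$, it follows from \eqref{Au} that
\[
A_jf(x)^p\les\sum_s2^{sp}\sum_{Q\in\mathcal W_s,\ 2^jt_Q\ge c}\big(R^n|Q\cap B(x,2/R)|\big)^{p/2}.
\]
The last factor is $O(\min(1,Rt_Q)^{np/2})$, and it is supported in a set of measure $O(\max(t_Q,1/R)^n)$. Its integral is therefore $O(|Q|(1+(Rt_Q)^{-\kappa}))$, where $\kappa=n(1-p/2)=p\gamma(p)>0$. Consequently,
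\begin{align*}
\sum_j2^{-j(1-\theta)\kappa}\|A_jf\|_{L^p}^p
&\les\sum_s2^{sp}\sum_{Q\in\mathcal W_s}|Q|\sum_{j\ge0,\ 2^jt_Q\ge c}\big(2^{-j(1-\theta)\kappa}+(2^jt_Q)^{-\kappa}\big)\\
&\les\sum_s2^{sp}|\Omega_s|\les\|f\|_{L^p}^p.
\end{align*}
The inclusion $\ell^p\subset\ell^2$ finishes the proof.
\end{proof}

\subsection{Estimates at a single frequency scale}\label{ss2}

In this subsection, $\rho<1$. The first lemma shows that there is a gain whenever one of the functions has frequency much smaller than $2^j$. A gain of this kind is also central to \cite{MT1,MT2}.

\begin{lemma}\label{Lloc}
Let $\vs$ be a symbol supported where $1+|\xi|\sim2^j$, with $|\partial_x^\alpha\vs|\les2^{j\tau|\alpha|}$ for all $\alpha$. For $u_1,\dots,u_N\in L^1$,
\begin{equation}\label{loc1}
\|T_\vs(\vec u)\|_{L^\infty}\les2^{jNn/2}\prod_{i=1}^N\|\omega_j^\rho\wh u_i\|_{L^2}.
\end{equation}
If $\tau<1$ and $u_0\in L^1$ is supported in a ball of radius $2^{-j\tau}$, then
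\begin{equation}\label{loc2}
|\jb{T_\vs(\vec u),u_0}|\les2^{j(N-1)n/2}\|\omega_j^\tau\wh u_0\|_{L^2}\prod_{i=1}^N\|\omega_j^\rho\wh u_i\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
Since $|\zeta|^{-1/2}$ is locally integrable on $\R^n$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{L1}
\|U\|_{L^1(|\zeta|\les2^j)}\les2^{jn/2}\|\omega_j^\theta U\|_{L^2}.
\end{equation}
This proves \eqref{loc1}.

For \eqref{loc2}, let $R_0=2^{j\tau}$, and let $\wt\chi$ be a smooth cutoff at scale $1/R_0$ that equals $1$ on the support of $u_0$. For fixed $\xi$, the function $g_\xi=\wt\chi\,\vs(\cdot,\xi)$ satisfies $\|(1+|\cdot|/R_0)^M\wh g_\xi\|_{L^2}\les R_0^{-n/2}$, where we take $M=2n+3$. Put $\xi_0=-(\xi_1+\dots+\xi_N)$. Then
\begin{align*}
\Big|\int u_0(x)\vs(x,\xi)e^{-\ii x\cdot\xi_0}dx\Big|
&\les|\wh u_0*\wh g_\xi(\xi_0)|\\
&\les\Big(R_0^{-n}\int\frac{|\wh u_0(\zeta)|^2\,d\zeta}{(1+|\xi_0-\zeta|/R_0)^{2M}}\Big)^{1/2}=:U_0(\xi_0).
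\end{align*}
As $\omega_j^\tau(\xi_0)\le\omega_j^\tau(\zeta)(1+|\xi_0-\zeta|/R_0)^{n+2}$, we have $\|\omega_j^\tau U_0\|_{L^2}\les\|\omega_j^\tau\wh u_0\|_{L^2}$. With $U_i=|\wh u_i|$ for $i\ge1$, we obtain
\[
|\jb{T_\vs(\vec u),u_0}|\les\int_{1+|\xi|\sim2^j}\prod_{i=0}^NU_i(\xi_i)\,d\xi_1\cdots d\xi_N.
\]
On the domain of integration, $|\xi_i|\les2^j$ for $0\le i\le N$. Because $\xi_0+\dots+\xi_N=0$, at least two of these indices satisfy $1+|\xi_i|\sim2^j$, and for them the weights $\omega^\rho_j(\xi_i)$ and $\omega^\tau_j(\xi_i)$ are comparable to $1$. We split the domain according to such a pair of indices. On each piece, we apply Young's inequality with these two functions in $L^2$ and the other $N-1$ in $L^1$. Then \eqref{L1} yields \eqref{loc2}.
\end{proof}

Let $w_j(x)=2^{j\rho n}(1+2^{j\rho}|x|)^{-n-1}$ and $\lambda=m-k\rho+(1-\rho)Nn/2$.

\begin{lemma}\label{Lone}
Let $\s\in MS^m_{\rho,\delta}$. Then
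\begin{equation}\label{one1}
|C_j(\vec f)|\les2^{j\lambda}\prod_{i=1}^N\big(w_j*A_j^\rho f_i\big).
\end{equation}
If $\tau<1$, then also
\begin{equation}\label{one2}
|\jb{C_j(\vec f),f_0}|\les2^{j\lambda-j(1-\tau)n/2}\int A_j^\tau f_0\,\prod_{i=1}^N\big(w_j*A_j^\rho f_i\big)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
We begin with \eqref{one2}. Set $R_0=2^{j\tau}$ and $R=R_1=\dots=R_N=2^{j\rho}$. Fix $\chi\in C_c^\infty(B(0,1))$ with $\int\chi=1$. By Fubini's theorem,
\begin{equation}\label{part}
\jb{C_j(\vec f),f_0}=R_0^nR^{Nn}\int I(z)\,dz_0\cdots dz_N,
\end{equation}
where
\[
I(z)=\int K_{\s_j}(y)\,\fa(y)\prod_{i=0}^N\chi\big(R_i(y_i-z_i)\big)f_i(y_i)\,dy.
\]
Let $\Theta(z)=1+R^2\sum_{i=1}^N|z_i-z_0|^2$, and fix an integer $M$ with $2M\ge k+N(n+1)$. We move $\Theta(z)^MR^k$ inside the integral $I(z)$ and expand, using
\begin{align}
z_i-z_0&=(y_i-y_0)-(y_i-z_i)+(y_0-z_0),\notag\\
a_q(y_{i})-a_q(y_0)&=\big(a_q(z_{i})-a_q(z_0)\big)+\big(a_q(y_{i})-a_q(z_{i})\big)-\big(a_q(y_0)-a_q(z_0)\big).\label{split}
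\end{align}
Three kinds of factors appear.
\begin{itemize}
\item The numbers $R(a_q(z_i)-a_q(z_0))$ do not depend on $y$ and are bounded by $\Theta(z)^{1/2}$. Each term contains at most $k$ of them.
\item The functions $R(y_i-z_i)$ and $R(a_q(y_i)-a_q(z_i))$, $0\le i\le N$, are bounded by $1$ on $B(z_i,1/R_i)$ and have Lipschitz constant at most $R\le R_i$. Any product of them with $\chi(R_i(y_i-z_i))$ is thus a bounded multiple of an element of $\mathcal B(z_i,R_i)$.
\item A monomial in the variables $R(y_i-y_0)$ turns $K_{\s_j}$ into a constant multiple of $2^{jm}K_\vs$, where $\vs=2^{-jm}(R\partial_\xi)^\beta\s_j$ and $|\beta|\le2M$. This symbol satisfies the hypotheses of Lemma~\ref{Lloc}.
\end{itemize}
Hence $\Theta(z)^MR^kI(z)$ is a sum of boundedly many terms $c\,\jb{T_\vs(b_1f_1,\dots,b_Nf_N),b_0f_0}$, with $|c|\les2^{jm}\Theta(z)^{k/2}$ and $b_i\in\mathcal B(z_i,R_i)$. By \eqref{loc2},
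\[
|I(z)|\les2^{jm}R^{-k}\,2^{j(N-1)n/2}R_0^{-n/2}R^{-Nn/2}\,A_j^\tau f_0(z_0)\prod_{i=1}^N\frac{A_j^\rho f_i(z_i)}{(1+R|z_i-z_0|)^{n+1}}.
\]
Inserting this in \eqref{part} gives \eqref{one2}.

To obtain \eqref{one1} at a point $x$, we set $y_0=z_0=x$ and localize only $y_1,\dots,y_N$. The same expansion produces terms $c\,T_\vs(b_1f_1,\dots,b_Nf_N)(x)$, to which we apply \eqref{loc1}.
\end{proof}

\subsection{Summation at the critical order}\label{ss3}

Suppose first that $\rho<1$. The classes increase with $m$, so we may take $m=m_k$. Define
\[
H_j=\prod_{i=1}^N2^{-j(1-\rho)\gamma(p_i)}\big(w_j*A_j^\rho f_i\big).
\]
Since $N\ge2$, the sum over $j$ of a product of $N$ sequences is at most the product of their $\ell^2$ norms. Moreover, $w_j*g\les\M g$ for $g\ge0$. H\"older's inequality, the Fefferman-Stein inequality and Lemma~\ref{Lsq} therefore give
\begin{equation}\label{H}
\Big\|\sum_jH_j\Big\|_{L^r}\les\prod_{i=1}^N\|f_i\|_{L^{p_i}}.
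\end{equation}
Note also that, by \eqref{mk},
\[
\lambda=-(1-\rho)\sum_{i=1}^N\gamma(p_i)+n(1-\tau)\min\Big(\frac1r,\frac12\Big).
\]

\smallskip\noindent
{\bf Case (i):} $\tau=1$.

By \eqref{one1}, $|C_j(\vec f)|\les H_j$. The conclusion follows from \eqref{H} and dominated convergence.

\smallskip\noindent
{\bf Case (ii):} $\tau<1$ and $r>1$.

Here $n\min(1/r,1/2)=n/2-\gamma(r')$. Hence \eqref{one2} gives
\[
\sum_j|\jb{C_j(\vec f),f_0}|\les\int\Big(\sup_j2^{-j(1-\tau)\gamma(r')}A_j^\tau f_0\Big)\sum_jH_j\,dx.
\]
Now \eqref{dual} follows from \eqref{H} and Lemma~\ref{Lsq} with $\theta=\tau$ and $p=r'$.

\smallskip\noindent
{\bf Case (iii):} $\tau<1$ and $r\le1$.

Let $Q$ be a cube of side $2^{-j\rho}$. If $|f_0|\le\mathbf 1_Q$, then $A_j^\tau f_0\les\mathbf 1_{3Q}$ by Plancherel's theorem. The values of $H_j$ on $3Q$ are comparable to each other, by the form of $w_j$. Thus \eqref{one2} implies
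\begin{equation}\label{cube}
\int_Q|C_j(\vec f)|\les|Q|\inf_QH_j.
\end{equation}
Let $g=\sum_j|C_j(\vec f)|$ and $h=\sum_jH_j$. In view of \eqref{H}, it suffices to show that $\|g\|_{L^r}\les\|h\|_{L^r}$. For $r=1$, this is immediate from \eqref{cube}. For $r<1$, it is a variant of a lemma of Grafakos and Kalton \cite{GK}, and we include the argument.

Given $t>0$, let $\Omega=\{h>t\}$ and $\wt\Omega=\{\M\mathbf 1_\Omega>c\}$. If $c=c(n)$ is small, then every cube not contained in $\wt\Omega$ satisfies $|Q\setminus\Omega|\ge|Q|/2$. For each $j$, tile $\R^n$ by cubes of side $2^{-j\rho}$, and apply \eqref{cube} to those not contained in $\wt\Omega$. This gives $\int_{\R^n\setminus\wt\Omega}g\les\int_{\R^n\setminus\Omega}h$, and so
\[
|\{g>t\}|\les|\{h>t\}|+\frac1t\int_{\{h\le t\}}h.
\]
Integration against $t^{r-1}dt$ proves the claim.

\smallskip
It remains to consider $\rho=1$, where $m_k=k$. Suppose that $\vs$ lies in a bounded subset of $MS^m_{1,1}$ and is supported where $1+|\xi|\sim2^j$. Integration by parts gives, for all $\alpha$ and $M$,
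\begin{equation}\label{ker}
|\partial_y^\alpha K_\vs(y)|\les2^{j(m+Nn+|\alpha|)}\big(1+2^jd(y)\big)^{-M}.
\end{equation}
Since $|\fa(y)|\le d(y)^k$, it follows that $|C_j(\vec f)|\les2^{j(m-k)}\prod_i\M f_i$. This settles $m<k$ for every $\delta\le1$. The case $m=k$, $\delta<1$ is Theorem~\ref{main2}(i).

\subsection{Optimality of the order}\label{ss4}

Let $e$ be the first coordinate vector of $\R^n$, and take $a_q(x)=e\cdot x$ for all $q$. Integration by parts shows that
\[
T_\s^{\vec a}=T_{\mathcal D\s},\qquad\mathcal D=\prod_{q=1}^k\big(-\ii\,e\cdot\nabla_{\xi_{i_q}}\big).
\]
By cutting off a monomial, choose $\Phi\in C_c^\infty(\R^{Nn})$ supported in $\{|\xi|\le1/4\}$ with $\mathcal D\Phi=1$ on $\{|\xi|\le1/8\}$. Choose also a Schwartz function $\varphi$ with $\wh\varphi$ supported in $B(0,1/(8N))$ and $|\varphi|\ge1$ on $[-\pi,\pi]^n$.

\smallskip\noindent
{\bf Case (i):} $m>m_k$.

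As in \cite{MT0,KMT}, we use lattice sums with random signs. In addition, we use the $x$-dependence of the symbol to move the output frequencies to a coarser lattice. For $j\ge1$, set
\[
R=2^{j\rho},\qquad L=\lfloor2^{j(1-\rho)}\rfloor,\qquad Y=\lfloor2^{j(\tau-\rho)}\rfloor,\qquad Z=L/Y\sim2^{j(1-\tau)},
\]
and let $\Gamma=\{L,\dots,2L\}^n$. For $\nu=(\nu_1,\dots,\nu_N)\in\Gamma^N$, write
\[
\nu_1+\dots+\nu_N=Y\kappa(\nu)+\eta(\nu),\qquad\kappa(\nu)\in\Z^n,\quad\eta(\nu)\in\{0,\dots,Y-1\}^n.
\]
Given functions $\epsilon_0,\dots,\epsilon_N:\Z^n\to\{\pm1\}$, which may depend on $j$, define
\[
\vs_j(x,\xi)=2^{jm}\sum_{\nu\in\Gamma^N}\epsilon_0(\kappa(\nu))\,\epsilon_1(\nu_1)\cdots\epsilon_N(\nu_N)\,e^{-\ii R\eta(\nu)\cdot x}\,\Phi(\xi/R-\nu).
\]
The summands have disjoint supports, on which $|\xi|\sim2^j$. If $\delta\le\rho$, then $\eta(\nu)=0$; otherwise $R|\eta(\nu)|\les2^{j\delta}$. Hence the $\vs_j$ are bounded in $MS^m_{\rho,\delta}$, uniformly in the signs. For a large integer $j_0$, the symbols $\vs_j$ with $j\in j_0\mathbb N$ are supported in disjoint annuli, and their sum $\s$ belongs to $MS^m_{\rho,\delta}$.

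Fix such a $j$. Let $c_\kappa$ be the number of $\nu\in\Gamma^N$ with $\kappa(\nu)=\kappa$, and set
\[
P_0(x)=\sum_\kappa\epsilon_0(\kappa)c_\kappa e^{\ii\kappa\cdot x},\qquad
P_i(x)=\sum_{\mu\in\Gamma}\epsilon_i(\mu)e^{\ii\mu\cdot x},\qquad f_i(x)=\varphi(Rx)P_i(Rx)
\]
for $1\le i\le N$. By the choice of $\Phi$ and $\varphi$,
\[
T_\s^{\vec a}(\vec f)(x)=T_{\mathcal D\vs_j}(\vec f)(x)=2^{jm}R^{-k}\varphi(Rx)^NP_0(YRx).
\]

We now choose the signs. If $p_i\le2$, take $\epsilon_i=1$, so that $P_i$ is a modulated Dirichlet kernel. If $p_i>2$, choose $\epsilon_i$ by Khintchine's inequality. In both cases,
\[
\|f_i\|_{L^{p_i}}\les R^{-n/p_i}\|P_i\|_{L^{p_i}(\T^n)}\les R^{-n/p_i}L^{n-n\max(1/p_i,1/2)}.
\]
Next, $\sum_\kappa c_\kappa\ge L^{Nn}$, and $c_\kappa=0$ unless $|\kappa|\les Z$. If $r\ge2$, take $\epsilon_0=1$; then $|P_0|\gtrsim L^{Nn}$ on a ball of radius $\sim1/Z$. If $r<2$, Khintchine's inequality provides $\epsilon_0$ with $\|P_0\|_{L^r(\T^n)}\gtrsim(\sum c_\kappa^2)^{1/2}\gtrsim L^{Nn}Z^{-n/2}$. In both cases,
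\[
\|P_0\|_{L^r(\T^n)}\gtrsim L^{Nn}Z^{-n\min(1/r,1/2)}.
\]
Since $Y$ is an integer, $P_0(Y\,\cdot)$ has the same norm on $\T^n$ as $P_0$. With $Q_j=[-\pi/R,\pi/R]^n$, we conclude that
\begin{equation}\label{low}
\|T_{\mathcal D\vs_j}(\vec f)\|_{L^r(Q_j)}\gtrsim2^{j(m-m_k)}\prod_{i=1}^N\|f_i\|_{L^{p_i}}.
\end{equation}
Letting $j\to\infty$, we see that \eqref{est} fails for $\s$.

\smallskip\noindent
{\bf Case (ii):} $\rho=\delta=1$ and $m=k$.

We adapt Ching's example \cite{Ch}. The symbol
\[
\s(x,\xi)=\sum_{j\ge1}2^{jk}\exp(-\ii2^je\cdot x)\,\Phi\big(2^{-j}\xi-(e,0,\dots,0)\big)
\]
belongs to $MS^k_{1,1}$. Take $f_1(x)=\varphi(x)\sum_{j=1}^J\exp(\ii2^je\cdot x)$ and $f_2=\dots=f_N=\varphi$. Then $T_\s^{\vec a}(\vec f)=J\varphi^N$, whereas $\|f_1\|_{L^{p_1}}\les J^{1/2}$ by lacunarity. So \eqref{est} fails again.

\section{Proof of Theorem \ref{main2}}\label{sec3}

We split the $(N+1)$-linear form of $T_\s$ into blocks in which two of the functions are localized to dyadic frequency annuli. We then transfer the commutators to the Littlewood-Paley operators. Subsection~\ref{ss5} gives the linear estimate that this requires, Subsection~\ref{ss6} describes the blocks, and Subsection~\ref{ss7} completes the proof.

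\subsection{Commutators of Littlewood-Paley operators}\label{ss5}

If $\Pi$ is convolution with a Schwartz function $\phi$ and $E\subset\{1,\dots,k\}$, write
\[
\Pi^Ef(x)=\int\phi(x-y)\prod_{q\in E}\big(a_q(y)-a_q(x)\big)f(y)\,dy.
\]
For instance, $2^{j|E|}|S_j^Ef|\les\M f$. Let $\wt\Delta_j=S_{j+1}-S_{j-2}$, so that $\wt\Delta_j\Delta_j=\Delta_j$, and set
\[
V_jf=\sum_E2^{j|E|}|\wt\Delta_j^Ef|.
\]
The following lemma belongs to the linear theory of \cite{CM}; see also \cite[Lemma 3.1]{CHT}. We include a short proof.

\begin{lemma}\label{LV}
For $1<p<\infty$, we have $\|(\sum_{j\ge0}(V_jf)^2)^{1/2}\|_{L^p}\les\|f\|_{L^p}$.
\end{lemma}

\begin{proof}
The terms $j=0,1$ are controlled by $\M f$. For $\wh\phi\in C_c^\infty(\R^n\setminus\{0\})$, define
\[
W_j^{E,\phi}f(x)=\int2^{jn}\phi(2^j(x-y))\prod_{q\in E}2^j\big(a_q(y)-a_q(x)\big)f(y)\,dy.
\]
By Khintchine's inequality, it suffices to bound $W=\sum_j\epsilon_jW_j^{E,\phi}$ on $L^p$, uniformly over finitely supported sequences with $|\epsilon_j|\le1$. The kernel of $W$ satisfies the linear Calder\'on-Zygmund size and gradient estimates uniformly, and the transpose of $W$ has the same form. By Stein's version of the $T(1)$ theorem \cite[Chapter VII, \S3, Theorem 3]{S}, such operators are bounded on $L^2$, and hence on $L^p$, provided that
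\[
\|Wf\|_{L^2}\les t^{n/2}
\]
for every smooth $f$ supported in a ball of radius $t$ with $|f|\le1$ and $|\nabla f|\le1/t$.

We verify this by induction on $|E|$. The terms with $2^jt<1$ have $L^2$ norm $O(2^{jn/2}t^n)$, and these bounds sum to $O(t^{n/2})$. For the other terms, write $\phi=\sum_{v=1}^n\partial_v\phi_v$ with $\wh\phi_v\in C_c^\infty(\R^n\setminus\{0\})$, and integrate by parts:
\[
W_j^{E,\phi}f=\sum_{v=1}^n\Big(\sum_{q\in E}W_j^{E\setminus\{q\},\phi_v}(f\partial_va_q)+2^{-j}W_j^{E,\phi_v}(\partial_vf)\Big).
\]
The inner sum is absent if $E$ is empty. Otherwise, after multiplication by $\epsilon_j$ and summation over $2^jt\ge1$, it contributes $O(\|f\|_{L^2})=O(t^{n/2})$ by the induction hypothesis. The last term has norm $O((2^jt)^{-1}t^{n/2})$, and these bounds also sum to $O(t^{n/2})$.
\end{proof}

\subsection{A decomposition of the multilinear form}\label{ss6}

For Schwartz functions, let $\Lambda(u_0,\dots,u_N)=\jb{T_\s(\vec u),u_0}$. Then
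\[
\jb{T_{\s_j}(\vec u),u_0}=\sum_{\substack{\ell_0,\dots,\ell_N\ge0\\ \max(\ell_1,\dots,\ell_N)=j}}\Lambda(\Delta_{\ell_0}u_0,\dots,\Delta_{\ell_N}u_N).
\]
Given $(\ell_0,\dots,\ell_N)$, let $\mu$ be the first index at which $\ell_i$ is largest. Let $\nu$ be the first index at which $\ell_i$, $i\ne\mu$, is largest. Write $\ell_\nu=\ell$ and $\ell_\mu=\ell+s$. Summing all the terms with the same $(\mu,\nu,\ell,s)$, we obtain a \emph{block}
\[
\Lambda(\Pi_0u_0,\dots,\Pi_Nu_N),\qquad\Pi_\mu=\Delta_{\ell+s},\quad\Pi_\nu=\Delta_\ell,\quad\Pi_i\in\{S_{\ell-1},S_\ell\}\ \text{ for }i\ne\mu,\nu.
\]
Each block belongs to exactly one $j$: namely, $j=\ell$ if $\mu=0$, and $j=\ell+s$ otherwise.

\begin{lemma}\label{LG}
Under either hypothesis of Theorem~\ref{main2}, the kernel $G$ of a block satisfies, for every $M$,
\begin{equation}\label{G}
|G(y)|\les2^{-s}\,2^{\ell(k+Nn)}\big(1+2^\ell d(y)\big)^{-M}.
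\end{equation}
\end{lemma}

\begin{proof}
Let $\vs$ be the product of $\s$ with the multipliers of $\Pi_1,\dots,\Pi_N$. Then $G$ is obtained by applying $\Pi_0$ to $K_\vs$ in the variable $y_0$.

Suppose that $\mu=0$ or $2^s\le8(N+1)$. Then $\vs$ lies in a bounded subset of $MS^k_{1,1}$ and is supported where $1+|\xi|\sim2^\ell$. So \eqref{ker} gives \eqref{G} without the factor $2^{-s}$, which suffices for bounded $s$. If $\mu=0$ and $s\ge1$, the kernel of $\Pi_0=\Delta_{\ell+s}$ has mean zero, and the gradient estimate in \eqref{ker} supplies that factor.

Now let $\mu\ge1$ and $2^s>8(N+1)$. Under (ii), we represent $\Lambda$ by $T_\s^{*\mu}$. This makes $y_\mu$ the output variable, and the preceding argument applies.

Under (i), observe that $|\xi_1+\dots+\xi_N|\ge2^{\ell+s-1}-N2^{\ell+1}$ on the support of $\vs$. The multiplier of $\Pi_0$ is supported in the ball of radius $2^{\ell+1}$. Hence, for each $\xi$, the operator $\Pi_0$ annihilates
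\[
x\mapsto e^{\ii x\cdot(\xi_1+\dots+\xi_N)}(S_{\ell+s-3}\vs)(x,\xi),
\]
where $S_{\ell+s-3}$ acts in $x$. We may therefore replace $\vs$ by $\vs^\sharp=(1-S_{\ell+s-3})\vs$ without changing $G$. Taylor's formula gives $|\partial_\xi^\beta\vs^\sharp|\les2^{(\ell+s)(k-(1-\delta)M')}$ for all $\beta$ and $M'$. Since $\delta<1$ and $|\xi|\les2^{\ell+s}$ on the support, it follows that
\[
|K_{\vs^\sharp}(y)|\les2^{-(\ell+s)M}(1+d(y))^{-M}
\]
for every $M$. This bound persists after $\Pi_0$ is applied, and it implies \eqref{G}.
\end{proof}

\subsection{The Calder\'on-Zygmund property}\label{ss7}

Assume first that $r>1$. By Lemma~\ref{LG}, $K_{\s_j}$ is the absolutely convergent sum of the kernels of its blocks. The left-hand side of \eqref{dual} is thus at most the sum, over all blocks, of $|I_G|$, where
\[
I_G=\int G(y)\,\fa(y)\prod_{i=0}^Nf_i(y_i)\,dy.
\]
Let $\wt\Pi_\mu=\wt\Delta_{\ell+s}$, $\wt\Pi_\nu=\wt\Delta_\ell$, and $\wt\Pi_i=S_{\ell+1}$ for the other indices. Let $\phi_i$ be the convolution kernel of $\wt\Pi_i$. Since $\Pi_i\wt\Pi_i=\Pi_i$, we have $G(y)=\int G(z)\prod_i\phi_i(z_i-y_i)\,dz$. We insert this in $I_G$ and expand $\fa(y)$ by \eqref{split}. Then $I_G$ becomes a sum of $3^k$ terms
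\[
\pm\int G(z)\prod_{q\in E}\big(a_q(z_{i_q})-a_q(z_0)\big)\prod_{i=0}^N\wt\Pi_i^{E_i}f_i(z_i)\,dz,
\]
where $E,E_0,\dots,E_N$ are disjoint sets with union $\{1,\dots,k\}$. Apply \eqref{G}, assign one factor $2^\ell$ from $2^{\ell k}$ to each $a_q$, and integrate in $z_1,\dots,z_N$. The result is
\[
|I_G|\les2^{-s}\int\M(V_{\ell+s}f_\mu)\,\M(V_\ell f_\nu)\prod_{i\ne\mu,\nu}\M(\M f_i)\,dz_0.
\]
We sum in $\ell$ by the Cauchy-Schwarz inequality, and then use H\"older's inequality, the Fefferman-Stein inequality and Lemma~\ref{LV}. The remaining sum over $s$, $\mu$ and $\nu$ converges. This proves \eqref{dual}.

Next, \eqref{ker} and the Lipschitz bounds on the $a_q$ give
\[
|K_{\s_j}\fa|+2^{-j}|\nabla(K_{\s_j}\fa)|\les2^{jNn}\big(1+2^jd(y)\big)^{-Nn-2}.
\]
So $\sum_jK_{\s_j}\fa$ and its partial sums satisfy \eqref{cz} uniformly. By dominated convergence, the full sum is the kernel of $T_\s^{\vec a}$ off the diagonal. Hence $T_\s^{\vec a}$ and the partial sums of \eqref{series} are Calder\'on-Zygmund operators with uniform constants. By Theorem~A, they satisfy \eqref{est} uniformly, for all exponents in \eqref{exp}.

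Finally, let $r\le1$ and choose $1/N<r_1<r$. For Schwartz $f_i$, the partial sums converge in $L^2$ and are bounded in $L^{r_1}$, so they converge in $L^r$ by H\"older's inequality. The uniform bounds extend the convergence to all $f_i\in L^{p_i}$. Theorem~\ref{main2}, and with it Theorem~\ref{main1}, is proved. \qed

\medskip\noindent
{\bf Remark.} At the critical order, the Lipschitz condition is also necessary; for $\rho=1$, a converse of this kind appears in \cite{BO}. Let $k=1$, $\rho>0$, $r\ge1$ and $m=m_1$, and let $a$ be continuous with at most polynomial growth. Suppose that the norms of $[T_\vs,a]_1$ from $L^{p_1}\times\dots\times L^{p_N}$ to $L^r$ are uniformly bounded on every bounded subset of $MS^m_{\rho,\delta}$ consisting of symbols with compact support in $\xi$. We claim that $a$ is Lipschitz.

Perform the construction of Subsection~\ref{ss4} with this $m$ but with $k=0$, and let $T=T_{\vs_j}$ and $F=T(\vec f)$. Since $m_1-m_0=\rho$, \eqref{low} reads $\|F\|_{L^r(Q_j)}\gtrsim R\prod_i\|f_i\|_{L^{p_i}}$. Let $U_hg=g(\cdot+h)$. For $|h|\le1/R$, the symbols $\vs_j(x+h,\xi)e^{\ii h\cdot(\xi_1+\dots+\xi_N)}$ of $U_hT$ are bounded in $MS^m_{\rho,\delta}$, and
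\[
[U_hT,a]_1-U_h[T,a]_1=(U_ha-a)\,U_hT.
\]
The seminorms of the class are invariant under translations in $x$. It follows that, for all $x_0$,
\[
\int_{Q_j}|(a-U_{-h}a)(x+x_0)|^r|F(x)|^r\,dx\les R^{-r}\int_{Q_j}|F|^r.
\]
Let $B$ be any ball whose radius exceeds the diameter of $Q_j$. Integrating over $x_0\in2B$, we get $\|a-U_{-h}a\|_{L^r(B)}\les R^{-1}|B|^{1/r}$. An arbitrary $h$ can be divided into $\lceil R|h|\rceil$ steps of length at most $1/R$, so
\[
\|a-U_{-h}a\|_{L^r(B)}\les(|h|+1/R)\,|B|^{1/r}.
\]
Letting $j\to\infty$ and then shrinking $B$ to a point, we obtain $|a(x)-a(x-h)|\les|h|$.

\end{document}
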